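\documentclass[a4paper,10pt]{article}
\usepackage{amsfonts, amsthm, amsmath, amssymb}

\newtheorem{Th}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\arsinh}{arsinh}

\title{On the Lagrange spectra of Hecke groups near the Hurwitz constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
The Hurwitz constant of the Hecke group of index $k$ is $2+O(k^{-2})$.
We prove that the Lagrange spectrum of this group contains the whole interval
$[2+Ck^{-2/3},\,2+c]$, where $c$ and $C$ are absolute positive constants.
We also find how the Hausdorff dimension of the spectrum grows below this
interval, and the asymptotic position of the point where it reaches $1$.
These results apply to the approximation coefficients of Rosen continued
fractions. \\
{\bf Subject Classification}: 11J06, 11J70, 11K55
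\end{abstract}

\section{Introduction}
For an irrational number $x$ with convergents $\frac{p_n}{q_n}$, write
$\Theta_n=q_n^2|x-\frac{p_n}{q_n}|$. The finite values of
$\limsup 1/\Theta_n$ form the Lagrange spectrum. Its two ends are described
by classical results (see \cite{C-F}).\\
\\
{\bf Theorem} (Markov) {\it Below $3$, the Lagrange spectrum is a sequence
which increases from $\sqrt5$ to $3$.}\\
\\
{\bf Theorem} (Hall, 1947) {\it The Lagrange spectrum contains a half line.}\\

Between the two ends the spectrum is a complicated set. Moreira \cite{Mo1}
showed that the Hausdorff dimension of its part below $t$ is continuous in $t$
and reaches $1$ before $\sqrt{12}$.

The same questions arise for the Hecke group $G_k$, generated by
$z\mapsto -1/z$ and $z\mapsto z+\lambda$, where $\lambda=2\cos\frac{\pi}{k}$.
Let $c(g)$ be the lower left entry of $g\in G_k$. If $x$ is not a parabolic
point, we put
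\[
 \ell_k(x)\,=\,\limsup_{g(\infty)\to x}\ \frac{1}{c^2(g)\,|x-g(\infty)|},
\]
and we denote by $L_k$ the set of finite values of $\ell_k$.\\
\\
{\bf Theorem} (Haas and Series \cite{H-S}) {\it The minimum of $L_k$, called
the Hurwitz constant, is $2$ if $k$ is even and
$2\sqrt{1+(1-\lambda/2)^2}$ if $k$ is odd.}\\

Nakada \cite{Na} determined the Legendre constant of the Rosen continued
fractions \cite{Ro}. Its value is $\frac12-O(k^{-2})$, so all of $L_k$ above
$2+O(k^{-2})$ can be read from the Rosen convergents.
The discrete part of the spectrum was studied by Series \cite{Se} and Vulakh
\cite{Vu}. A half line exists by Schmidt and Sheingorn \cite{S-S} for the
Markov spectrum, and by Artigiani, Marchese and Ulcigrai \cite{A-M-U} for
$L_k$. For recent work we refer to \cite{K-S} and \cite{C-K}.
Hall's method needs thick Cantor sets, and it cannot reach values near $2$,
where the relevant Cantor sets have thickness close to $0$.

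We show that, for large $k$, the passage from the minimum of $L_k$ to a long
interval takes place in a shrinking neighbourhood of $2$. Let $d_k(t)$ be the
Hausdorff dimension of $L_k\cap[2,t]$. Then
\begin{itemize}
\item $L_k\supset[2+Ck^{-2/3},\,2+c]$ with absolute constants $c,C>0$
(Theorem 2);
\item $d_k(2+k^{-\alpha})\to 2-\alpha$ for $1\le\alpha\le2$, and $d_k$ reaches
$1$ at $2+(\pi s_*+o(1))/k$, where $s_*$ is defined by an explicit integral
operator (Theorem 3).
\end{itemize}
Two points are left open. We do not know whether $2/3$ is the best exponent;
by Theorem 3 it cannot exceed $1$. We also do not know whether our interval
extends all the way to Hall's half line.

In \S2 we construct two paths, in two copies of the tree associated to $G_k$,
which converge to the same real number. The paths are prolonged alternately
and greedily. Sums of thin Cantor sets of regular continued fractions were
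treated by Cusick \cite{Cu} and Shulga \cite{Sh}, and Shulga's constructive
proof is the closest precedent for this step. For $G_k$ a greedy step can
increase the distance between the paths, and the main point is to show that
these losses cannot accumulate. As a first consequence we obtain a theorem of
Hall type (Theorem 1). In \S3 we prove the results on $L_k$.

\section{Diophantine Approximation on Hecke Groups}
We put $\theta=\frac{\pi}{k}$ and $\tau=\tan\frac{\theta}{2}$. The constants
implied by $O$, $\ll$ and $\asymp$ are absolute. We only need large $k$.
The function $\ell_k$ is invariant under $G_k$ and under $x\mapsto-x$.

\begin{Th}
For all sufficiently large $k$ and every $g\in PGL_2({\bf R})$, there is a real
number $x$ such that both $\ell_k(x)$ and $\ell_k(g(x))$ are
$2+O(k^{-2/3})$. In particular every real number is a sum of two numbers at
which $\ell_k$ is $2+O(k^{-2/3})$.
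\end{Th}

We first recall the coding by cutting sequences (compare \cite{Se},
\cite{C-K}). Write $[j]=\sin j\theta/\sin\theta$. Let $\Pi$ be the regular
ideal $k$-gon with vertices $[j+1]/[j]$, $0\le j<k$. Its centre is
$o=e^{i\theta}$, the imaginary axis is one of its sides, and its images under
$G_k$ tile ${\bf H}^2$. Joining the centres of adjacent tiles, we get a
$k$-regular tree ${\cal T}$. Consecutive edges at a vertex make the angle
$2\theta$, and every edge has length $d(o,-\bar o)=-2\ln\tau$.
The neighbours of $o$ are $-\bar o$ and the images of $o$ under
\[
 \begin{pmatrix} [j] & [j+1]\\ [j-1] & [j]\end{pmatrix}\in G_k,
 \qquad 1\le j\le k-1 .
\]
We label this matrix by the {\it digit} $a=\tau\cot j\theta$ and call it $M_a$.
The addition formulas show that, in the coordinate $u=\frac{x-1}{x+1}$, it acts
on $[-1,1]$ by
\begin{equation}\label{f}
 f_a(u)=\frac{a+\tau^2u}{1-au},\qquad
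 f_a'(u)=\frac{\tau^2+a^2}{(1-au)^2}.
\end{equation}
For $|a|\le\frac1{10}$, the distance from $a$ to an adjacent digit is
$\asymp\tau^2+a^2$, and so is $M_a'(x)$ for $\frac12\le x\le2$.

A path $-\bar o,\,o,\,M_{a_0}(o),\,M_{a_0}M_{a_1}(o),\dots$ converges to a point
$x_0\in[0,\infty]$, and we say that $x_0$ has digits $a_0,a_1,\dots$.
This point is parabolic only if the index $j$ is eventually always $1$ or
eventually always $k-1$. The digit $\tau\cot j\theta$ corresponds to the angle
$2j\theta$ between the incoming and the outgoing edge. Hence
\begin{equation}\label{turn}
 \text{if these two edges make an angle $\gg 1/F$, the digit is $O(\tau F)$.}
\end{equation}

Given a sequence $(a_n)_{n\in{\bf Z}}$, let $x_n$ have digits
$a_n,a_{n+1},\dots$ and let $y_n$ have digits $a_{n-1},a_{n-2},\dots$. Thus
$x_n=M_{a_n}(x_{n+1})$ and $y_{n+1}=M_{a_n}(y_n)$. For a one-sided sequence we
use the same recursion with $y_0=1$. We put
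\[
 m_n=\max\Bigl(x_n+y_n,\ \frac1{x_n}+\frac1{y_n}\Bigr)\ \ge\ 2 .
\]
The following is Perron's formula for $G_k$.

\begin{lem}
If $x_0$ is not parabolic, then $\ell_k(x_0)=\limsup m_n$.
\end{lem}
\begin{proof}
Let $\gamma$ be the geodesic from $-1$ to $x_0$. The Euclidean diameter of
$g^{-1}\gamma$ is
\[
 \Delta(g(\infty))=\frac{1}{c^2(g)|x_0-g(\infty)|}\cdot
 \frac{1+x_0}{|1+g(\infty)|},
\]
so $\ell_k(x_0)$ is the upper limit of $\Delta$ at $x_0$. We have
$M_a^{-1}(-y)=-M_a(y)$. Therefore $m_n$ is the larger value of $\Delta$ at the
two ends of the $n$-th side crossed by $\gamma$, counted from the imaginary
axis. These ends tend to $x_0$. If $\Delta(g(\infty))>\lambda$, then
$g^{-1}\gamma$ crosses a vertical side, so $g(\infty)$ is an end of a side
crossed by $\gamma$. The other parabolic points can be ignored because
$m_n\ge2\ge\lambda$.
\end{proof}

\begin{lem}
{\rm (i)} If $|a_{n-1}|,|a_n|\le\frac1{10}$, then
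\[
 m_n=2+2|a_{n-1}+a_n|+O(\tau^2+a_{n-1}^2+a_n^2).
\]
{\rm (ii)} If $\tau^2\le\rho\le\frac1{100}$ and $m_n\le2+\rho$ for all
$n\in{\bf Z}$, then for all $n$
\[
 a_n=O(\sqrt\rho\,),\qquad 2|a_{n-1}+a_n|\le\rho+O(\rho^{3/2}).
\]
\end{lem}
\begin{proof}
Let $u_n,v_n$ be the $u$-coordinates of $x_n,y_n$. Then
\[
 m_n-2=\frac{2|u_n+v_n|-4u_nv_n}{1+u_nv_n-|u_n+v_n|},
\]
and (i) follows from (\ref{f}). In (ii) we have
$x_n+x_n^{-1}+y_n+y_n^{-1}\le4+2\rho$, so $u_n,v_n=O(\sqrt\rho)$. Since
$4u_nv_n\le(u_n+v_n)^2$, we get $2|u_n+v_n|\le\rho+O(\rho^{3/2})$. Finally
(\ref{f}) gives
\[
 a_n=\frac{u_n-\tau^2u_{n+1}}{1+u_nu_{n+1}}=u_n+O(\rho^{3/2}),
\]
and in the same way $a_{n-1}=v_n+O(\rho^{3/2})$.
\end{proof}

Now consider two copies of ${\cal T}$, that is, its images under two isometries
of ${\bf H}^2$. A {\it position} is an ordered pair $(z,w)$ of distinct points,
one a vertex of each copy. A {\it move} replaces $(z,w)$ by $(w,z')$, where $z'$
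is a neighbour of $z$ in its own copy. We put
\[
 E(z,w)=\tau e^{d(z,w)},\qquad \sigma=\frac{\tan\beta}{\tau},
\]
where $2\beta\in(-\pi,\pi]$ is the signed angle at $z$ from $w$ to $z'$.
The possible values of $\beta$ are spaced by $\theta$. So there is always a
move with $|\sigma|\le1$, which we call {\it greedy}.

We fix a number $F$ such that
\begin{equation}\label{par}
 \eta:=\tau F\le c_0,\qquad \tau^2\le c_0\,\eta^3 ,
\end{equation}
where $c_0$ is a sufficiently small absolute constant. Then $F\ge1/c_0$ and
$\theta\ll\eta/F$. We write $\angle_z(w,w')\in[0,\pi]$ for the angle at $z$
between the directions to $w$ and $w'$. With a suitable orientation, the
direction from $i$ to $X+iY$ makes the angle
\begin{equation}\label{dir}
 \arg\bigl((X+i)^2+Y^2\bigr)
\end{equation}
with the upward vertical, as one sees from the map
$z\mapsto\frac{z-i}{z+i}$.

\begin{lem}
Consider a move from $(z,w)$ to $(w,z')$ with $|\sigma|\le3$. Put $E=E(z,w)$
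and $E'=E(w,z')$, and assume $\frac1{2F}\le E\le2F$. Then
\begin{equation}\label{E}
 E'=\Bigl(\frac1E+E\sigma^2\Bigr)\bigl(1+O(\eta^2)\bigr),
\end{equation}
and the signed angle at $w$ from $z$ to $z'$ is
\begin{equation}\label{phi}
 \varphi=2\arccot(E\sigma)+O\Bigl(\frac{\eta^2E|\sigma|}{1+E^2\sigma^2}\Bigr)
 \pmod{2\pi}.
\end{equation}
Moreover
\begin{equation}\label{ang}
 \angle_w(z,z')\gg\min(1,1/E),\qquad
 \angle_{z'}(z,w)\ll\eta\,\min(1,1/E').
\end{equation}
\end{lem}
\begin{proof}
We may assume that $w=i$ and $z=iE/\tau$. The point $z'$ is obtained by rotating
$\tau^2z$ about $z$ through the angle $2\beta$. So, with a suitable orientation,
\[
 z'=E\,\frac{\sigma+i\tau}{1-i\tau^3\sigma}=X+iY,\qquad
 X=E\sigma(1+O(\tau^4)),\quad Y=E\tau(1+O(\tau^2)).
\]
In particular $Y\ll\eta$. Now (\ref{E}) follows from
$2\cosh d(w,z')=(1+X^2+Y^2)/Y$. The term $Y^2$ in (\ref{dir}) changes the
argument by $O(Y^2|X|/(1+X^2)^2)$, which gives (\ref{phi}) and the first
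inequality in (\ref{ang}).

In the triangle $zwz'$ the side $zw$ is shorter than $zz'$, because
$E<1/\tau$. So the angle at $z'$ is acute. By the sine rule it is
$\ll\tau|\sigma|E/E'\ll\eta|\sigma|/E'$. Since $E'\gg|\sigma|$ by (\ref{E}),
the second inequality follows.
\end{proof}

We call a position {\it good} if $1/F\le E\le F$. By (\ref{E}), a greedy move
can leave the good range only slightly. The next lemma says that, for a
suitable choice of $F$, we can always return.

\begin{lem}
Assume that $\frac{4}{F\theta}\in{\bf Z}+\frac12$. From every good position we
can reach a good position by one, two or three moves, all of which satisfy the
assumptions of Lemma 3.
\end{lem}
\begin{proof}
Put $\delta=\eta^2+F^{-2}$. By (\ref{par}), $\delta\le2c_0\eta$. In this proof
$A\approx B$ means $A=B(1+O(\delta))$.

Suppose that the greedy move does not lead to a good position. If it gives
$E'<1/F$, then $E'\approx1/F$ by (\ref{E}), and we make this move. If it gives
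$E'>F$, we do not move yet; in this case (\ref{E}) shows that either
$E\approx1/F$, or $E\approx F$ and $|\sigma|\approx1$. So we are now at a
position $(z,w)$ of one of two kinds:
\[
 \text{(I)}\ \ E\approx1/F;\qquad
 \text{(II)}\ \ E\approx F,\ \text{and the greedy move has }|\sigma|\approx1 .
\]
Consider the two moves with $\beta_1\le0<\beta_2=\beta_1+\theta$, leading to
$z_1'$ and $z_2'$. In case (I), $|\sigma_i|\le3$ and
$\sigma_2-\sigma_1\approx2$. In case (II), $\sigma_1\approx-1$ and
$\sigma_2\approx1$. In both cases (\ref{E}) and (\ref{phi}) give
\[
 E(w,z_1')\approx E(w,z_2')\approx F,\qquad
 \varphi_1-\varphi_2\equiv\pm\frac4F\,(1+O(\delta))\pmod{2\pi}.
\]
Let $\sigma_i'\in[-1,1]$ belong to the greedy move from $(w,z_i')$. The
directions of the edges at $w$ form a coset of $2\theta{\bf Z}$, and a greedy
move has $\sigma=2\beta/\theta+O(\tau^2)$. Hence
\[
 \sigma_1'-\sigma_2'\equiv\pm\frac4{F\theta}+O\Bigl(\frac\delta\eta\Bigr)
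 \equiv\frac12+O(c_0)\pmod 1 .
\]
So $\frac15\le|\sigma_i'|\le\frac45$ for at least one $i$. We move to
$(w,z_i')$ and then move greedily. By (\ref{E}) the resulting value of $E$ lies
between $F/30$ and $3F/4$, so the position is good.
\end{proof}

\begin{prop}
Assume {\rm(\ref{par})}, and let $(z_0,z_1)$ be a good position. There are
$z_2,z_3,\dots$, with $z_{n+2}$ a neighbour of $z_n$, such that
\begin{itemize}
\item[{\rm(a)}] $\angle_{z_n}(z_{n+1},z_{n+2})\ll\theta$ for $n\ge0$;
\item[{\rm(b)}] $\angle_{z_n}(z_{n-1},z_{n+2})\gg1/F$ for $n\ge1$;
\item[{\rm(c)}] $\angle_{z_n}(z_{n-2},z_{n+2})\gg1/F$ for $n\ge2$;
\item[{\rm(d)}] the paths $(z_{2n})$ and $(z_{2n+1})$ converge to the same
boundary point.
\end{itemize}
\end{prop}
\begin{proof}
The number $\frac4{F\theta}\asymp\frac1\eta$ is large. So we can satisfy the
assumption of Lemma 4 by enlarging $F$ by a factor at most $2$, which at most
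doubles $c_0$. We apply that lemma repeatedly. Every move has $|\sigma|\le3$,
which gives (a). Put $\mu_n=\min(1,1/E(z_{n-1},z_n))\gg1/F$. By (\ref{ang}),
\[
 \angle_{z_n}(z_{n-1},z_{n+1})\gg\mu_n,\qquad
 \angle_{z_n}(z_{n-2},z_{n-1})\ll\eta\mu_n .
\]
As $\theta\ll\eta\mu_n$ and $\eta$ is small, (b) and (c) follow from (a).
By (c) neither path backtracks, so both converge. Their limits agree because
$d(z_n,z_{n+1})$ is bounded.
\end{proof}

\noindent\underline{\bf Proof of Theorem 1.}
We may assume $\det g>0$. If $g\in G_k$, we take any $x$ whose digits are all
$O(\tau^2)$. Otherwise $g$ does not commensurate $G_k$, since $G_k$ is its own
commensurator in $PSL_2({\bf R})$ for $k\ne3,4,6$ (Leutbecher \cite{Le}).
By Ratner's orbit closure theorem \cite{Ra}, applied to the diagonal subgroup
of $PSL_2({\bf R})^2$, the double coset $G_k\,g\,G_k$ is then dense in
$PSL_2({\bf R})$. So the distances between vertices of ${\cal T}$ and vertices
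of $g{\cal T}$ are dense in $(0,\infty)$.

Choose $F$ satisfying (\ref{par}) with $\eta\asymp k^{-2/3}$. There is a good
position for ${\cal T}$ and $g{\cal T}$. Let $g(x)$ be the limit given by
Proposition 1. By (c) and (\ref{turn}), both $x$ and $g(x)$ are
$G_k$-equivalent to numbers whose digits are $O(\eta)$. Lemmas 1 and 2 finish
the proof. For sums we take $g(x)=t-x$. \qed

\section{Lagrange Spectra and Rosen Continued Fractions}
To obtain a prescribed value $t\in L_k$, we solve $x_0+y_0=t$ in such a way
that no other $m_n$ exceeds $t$.

\begin{Th}
There are absolute constants $c,C>0$ such that, for every $k$,
\[
 [\,2+Ck^{-2/3},\ 2+c\,]\ \subset\ L_k .
\]
\end{Th}

We pass from two-sided to one-sided sequences in the usual way.

\begin{lem}
Let $(a_n)_{n\in{\bf Z}}$ satisfy $|a_n|\le\frac1{10}$ and
$t=m_0\ge m_{\pm1}$. Concatenate blocks $a_{-r}\dots a_{r-1}$, with
$r\to\infty$, into a one-sided sequence. If this sequence has $m\le t$ at all
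places other than the places $-1,0,1$ of the blocks, apart from finitely many,
then $t\in L_k$.
\end{lem}
\begin{proof}
The maps $f_{a_n}$ are uniform contractions. So the values of $m$ at the three
exceptional places of a block tend to $m_{-1},m_0,m_1$. Now apply Lemma 1.
\end{proof}

\noindent\underline{\bf Proof of Theorem 2.}
Write $t=2+\rho$. Let $\varepsilon$ be a sufficiently small absolute constant
and put $b=\varepsilon\rho^{3/2}$. The implied constants below do not depend on
$\varepsilon$. We take $c=\varepsilon^4$, and $C$ so large that
$\rho\ge Ck^{-2/3}$ implies $\tau\le\varepsilon^3b$. Thus
\begin{equation}\label{sizes}
 \tau\le\varepsilon^3b,\qquad \rho^2\le\varepsilon b,\qquad
 b\le\varepsilon^3\rho .
\end{equation}

{\it The first two digits.}
Near $1+\rho$, consecutive points $M_a(1)=\frac{1+a}{1-a}$ are $O(\rho^2)$
apart. Near $1+b$ they are $O(b^2)$ apart. So we can choose a digit
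$a_0\asymp\rho$, and then a digit $a_{-1}\asymp b$, such that
\begin{equation}\label{first}
 b\le t-1-M_{a_0}(1)\le2b,\qquad
 b^2\le M_{a_0}(1)+M_{a_{-1}}(1)-t\ll b^2 .
\end{equation}
Let $\iota(z)=t-\bar z$. We use the copies ${\cal T}$ and $\iota{\cal T}$, and
the position
\[
 z_0=M_{a_0}(o),\qquad z_1=\iota M_{a_{-1}}(o).
\]
We have $M_a(o)=M_a(1)+i\theta M_a'(1)(1+O(\theta))$. Hence (\ref{sizes}) and
(\ref{first}) give
\[
 {\rm Im}\,z_0\asymp\tau\rho^2,\qquad {\rm Im}\,z_1\asymp\tau b^2,\qquad
 {\rm Re}(z_0-z_1)\asymp|z_0-z_1|\asymp b^2 .
\]
We put
\[
 F=E(z_0,z_1)\asymp\frac{b^2}{\tau\rho^2},\qquad\text{so that}\qquad
 \eta=\tau F\asymp\varepsilon^2\rho .
\]
Since $\tau^2\le\varepsilon^8\rho^3\ll\varepsilon^2\eta^3$, condition
(\ref{par}) holds. Proposition 1 provides $z_2,z_3,\dots$.

{\it The remaining digits.}
We claim that consecutive edges of the paths $o,z_0,z_2,\dots$ and
$\iota(o),z_1,z_3,\dots$ make angles $\gg1/F$. By (c), only the vertices $z_0$
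and $z_1$ need attention. At each of them, the incoming edge is within $\theta$
of the upward vertical. Indeed, the side of the tile which this edge crosses
subtends the angle $2\theta$, and $\infty$ lies in the closed arc behind that
side.

Seen from $z_0$, the point $z_1$ has $|X|\asymp F$ and $Y\ll1$ in (\ref{dir}).
So its direction makes an angle $\asymp1/F$ with the upward vertical, and the
claim at $z_0$ follows from (a). Seen from $z_1$, the point $z_0$ has
$|X|\asymp1/\tau$. So its direction is within $O(\theta)$ of the upward
vertical, and the claim at $z_1$ follows from (b).

Let $a_0,a_1,\dots$ be the digits of the path $-\bar o,o,z_0,z_2,\dots$, and let
$a_{-1},a_{-2},\dots$ be those of
$-\bar o,o,\iota(z_1),\iota(z_3),\dots$. By (\ref{turn}) and (d),
\[
 a_n=O(\eta)\quad(n\ne-1,0),\qquad x_0+y_0=t .
\]

{\it The maximum is attained at $n=0$.}
We have $x_1=1+O(\eta)$ and $y_0=M_{a_{-1}}(1)+O(b^2\eta)$. By (\ref{first}),
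$y_0>1$ and $1<x_0<M_{a_0}(1)$. Hence $m_0=t$, and
\[
 x_1<1<y_0 .
\]
Also $y_1=M_{a_0}(y_0)\ge1+\rho/2$, so $x_1y_1>1$ and $m_1=x_1+y_1$. The
function $h(x)=x-M_{a_0}(x)$ is increasing on $[\frac12,2]$, and therefore
\[
 m_0-m_1=h(y_0)-h(x_1)>0 .
\]
At every other place both adjacent digits are $O(\eta+b)$. This remains true
after the concatenation in Lemma 5. By Lemma 2 (i), these places have
$m\le2+O(\varepsilon^2\rho)<t$. So $t\in L_k$. \qed
\\[0.3cm]

Next we look at the part of $L_k$ below this interval. On ${\bf R}$ consider the
measure and the operators
\[
 d\omega(\xi)=\frac{d\xi}{2\sqrt{1+\xi^2}},\qquad
 (A_sh)(\xi)=\int_{|\xi+\xi'|\le s}h(\xi')\,d\omega(\xi')\qquad(s>0).
\]
On $L^2(\omega)$ the operator $A_s$ is self-adjoint and Hilbert--Schmidt, and it
depends continuously on $s$. The kernel of $A_s^2$ is positive for
$|\xi-\xi'|<2s$. So $\|A_s\|$ is an eigenvalue with a positive eigenfunction,
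and it increases strictly with $s$. Testing with the indicator function of
$[-\frac s2,\frac s2]$, and using Schur's bound, we get
$\arsinh\frac s2\le\|A_s\|\le\arsinh s$. Thus there is a unique $s_*$ with
\[
 \|A_{s_*}\|=1,\qquad\text{and}\qquad \sinh1\le s_*\le2\sinh1 .
\]

\begin{Th}
As $k\to\infty$, we have
\[
 d_k(2+k^{-\alpha})\ \to\ 2-\alpha\qquad(1\le\alpha\le2)
\]
and
\[
 \inf\{t:d_k(t)=1\}\,=\,2+\frac{\pi s_*+o(1)}{k}.
\]
\end{Th}

The measure $\omega$ appears for the following reason. The numbers
$\xi=a/\tau=\cot j\theta$ have spacing asymptotic to $\theta(1+\xi^2)$ as long
as $a=o(1)$. So, in this range, the measure
\begin{equation}\label{riem}
 \omega_k=\sum_a\sqrt{\tau^2+a^2}\ \delta_{a/\tau}
\end{equation}
satisfies $\omega_k(I)=\omega(I)+o(1)$, uniformly for intervals $I$ of bounded
length. We divide Theorem 3 into an upper and a lower estimate. The case
$\alpha=2$ follows from the others by monotonicity.

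\begin{prop}
For $1\le\alpha<2$ we have $\limsup d_k(2+k^{-\alpha})\le2-\alpha$. If
$0<s<s_*$, then $d_k(2+s\theta)<1$ for all large $k$.
\end{prop}
\begin{proof}
Let $\rho$ be $k^{-\alpha}$ or $s\theta$, and let $t\in L_k$ with $t\le2+\rho$.
By Lemma 1 and compactness, $t=m_0$ for a two-sided sequence with all
$m_n\le t$. Call a string of digits admissible if it satisfies the conclusions
of Lemma 2 (ii), and let $Z$ be the set of numbers with admissible digits. Then
$x_0,y_0\in Z$, and $t$ is a Lipschitz function of $(x_0,y_0)$. Suppose that for
some $n$ and $\nu$
\begin{equation}\label{sum}
 \max_{a_0}\ \sum_{a_1,\dots,a_n}\ \prod_{i=1}^n
 \bigl(\max_{[-1,1]}f_{a_i}'\bigr)^{\nu}\ <\ 1 ,
\end{equation}
where $a_0a_1\dots a_n$ runs through admissible strings. Covering by cylinders,
we see that $Z$ has upper box dimension at most $\nu$. Hence
$d_k(2+\rho)\le2\nu$.

For admissible digits, $\max f_a'=(\tau^2+a^2)(1+o(1))$. The digits which may
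follow a given digit lie in an interval of length $O(\rho)$, and their spacing
is $\asymp\tau^2+a^2\ll\rho$. So, for $n=1$ and $\nu\le1$, the sum in
(\ref{sum}) is $O(\rho\,\tau^{2\nu-2})$. For $\rho=k^{-\alpha}$ this tends to $0$
whenever $2\nu>2-\alpha$.

For $\rho=s\theta$, choose $s<s_1<s_*$. For large $k$, adjacent admissible
digits satisfy $|\xi+\xi'|\le s_1$. By (\ref{riem}), for fixed $n$ and
$\nu=\frac12$ the left side of (\ref{sum}) is at most
$\|A_{s_1}^n1\|_\infty+o(1)$. Now $A_{s_1}1\in L^2(\omega)$, the operator
$A_{s_1}$ is bounded from $L^2(\omega)$ to $L^\infty$, and $\|A_{s_1}\|<1$. So
$\|A_{s_1}^n1\|_\infty<1$ for some $n$. Then (\ref{sum}) holds for large $k$
with $\nu=\frac12$, and hence with some $\nu<\frac12$.
\end{proof}

For the lower estimate we use Moreira's dimension formula (\cite{Mo1},
\cite{Mo2}): if $K$ is a regular Cantor set of class $C^2$ which is not
essentially affine, then $\dim(K+K)=\min(1,2\dim K)$. Here essentially affine
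means that, after a $C^2$ change of coordinate $H$, the defining maps have
vanishing second derivative on the Cantor set.

This formula applies to every regular Cantor set $K$ defined by at least two
contracting elements $f\in G_k$ with disjoint images (the argument is the one
used in \cite{Mo1} for $k=3$). Indeed, $N=H''/H'$ would satisfy
$N=(N\circ f)f'+f''/f'$ on $K$. The only bounded solution is $N(x)=2/(r_f-x)$,
where $r_f$ is the repelling fixed point of $f$. So all the $r_f$ would
coincide. This is impossible in a discrete group, since the attracting fixed
points are distinct.

\begin{prop}
For $1\le\alpha<2$ we have $\liminf d_k(2+k^{-\alpha})\ge2-\alpha$. If $s>s_*$,
then $d_k(2+s\theta)=1$ for all large $k$.
\end{prop}
\begin{proof}
We shall choose a positive digit $a_*$ and a set $W$ of words of equal length,
closed under reversal. Let $K$ be the set of numbers whose digits are
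concatenations of words of $W$. Consider the two-sided sequences with
$a_{-1}=a_0=a_*$ and with words of $W$ on both sides. If Lemma 5 applies to all
of them, with blocks cut between words, and if $m_0=x_0+y_0\le2+\rho$, then
\[
 M_{a_*}K+M_{a_*}K\ \subset\ L_k\cap[2,2+\rho].
\]
Hence $d_k(2+\rho)\ge\min(1,2\dim K)$.

For $\rho=k^{-\alpha}$, let $W$ consist of the single digits with
$|a|\le\rho/10$, and take $a_*\sim\rho/5$. By Lemma 2 (i),
$m_0=x_0+y_0=2+(\frac45+o(1))\rho$, while $m\le2+(\frac35+o(1))\rho$ at all
other places. So Lemma 5 applies. There are $\asymp\rho/\tau^2$ digits in $W$,
each with derivative $\asymp\tau^2$. Thus $\dim K\to(2-\alpha)/2$.

For $\rho=s\theta$, choose $s_*<s_1<s_2<s$ and put
$I=[-\frac{s_1}2,\frac{s_1}2]$. Since $\|A_{s_1}\|>1$ and the corresponding
eigenfunction is positive, $\langle A_{s_1}^{n-1}1_I,1_I\rangle\to\infty$ along
odd $n$. So we can fix $n$ and $B$ such that the set
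\[
 \{\,\xi\in[-B,B]^n:\ \xi_1,\xi_n\in I,\ \
 |\xi_i+\xi_{i+1}|\le s_1\ \ (1\le i<n)\,\}
\]
has $\omega^{\otimes n}$-measure greater than $2$. Let $W$ consist of the words
for which $(a_1/\tau,\dots,a_n/\tau)$ lies in this set. By (\ref{f}) and
(\ref{riem}), for large $k$,
\[
 \sum_{W}\ \min_{[-1,1]}\sqrt{(f_{a_1}\circ\dots\circ f_{a_n})'}\ >\ 1 ,
\]
so $\dim K>\frac12$. Take $a_*\sim\tau s_2/2$. By Lemma 2 (i),
$m_0=x_0+y_0=2+(s_2+o(1))\theta$, while
$m\le2+(\frac{s_1+s_2}2+o(1))\theta$ at all other places. So Lemma 5 applies
again.
\end{proof}

Propositions 2 and 3 together prove Theorem 3.
\\[0.5cm]
\underline{\bf Some remarks.}
Let $\frac{p_n}{q_n}$ now denote the Rosen convergents of
$x\in[-\frac\lambda2,\frac\lambda2)$, and put
$\Theta_n=q_n^2|x-\frac{p_n}{q_n}|$. By \cite{Na}, a parabolic point $g(\infty)$
is a Rosen convergent of $x$ as soon as $c^2(g)|x-g(\infty)|$ is less than
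$\frac{\lambda}{\lambda+2}$ ($k$ even) or $\frac{R}{R+1}$ ($k$ odd), where $R$
is the positive root of $R^2+(2-\lambda)R-1=0$. Both numbers are
$\frac12-O(k^{-2})$. So $\liminf\Theta_n=1/\ell_k(x)$ throughout the range of
Theorem 2, and we obtain the following.
\\[0.3cm]
{\bf Corollary 1} {\it There are absolute constants $c',C'>0$ such that every
number in $[\frac12-c',\ \frac12-C'k^{-2/3}]$ is equal to $\liminf\Theta_n$ for
some Rosen continued fraction of index $k$.}
\\[0.3cm]
Since $c$ does not depend on $k$, we can also let $k\to\infty$. This gives a
statement about ordinary fractions, in which the spectrum has no discrete
initial part.
\\[0.3cm]
{\bf Corollary 2} {\it For irrational $x$, the quantity
\[
 \liminf_{q\to\infty}\ \min_{p\,:\ p+q\ {\rm odd}}\ q\,|qx-p|
\]
is at most $\frac12$, and it takes every value in $[\frac1{2+c},\frac12]$.}
\begin{proof}
For $\lambda=2$, the orbit of $\infty$ consists of the reduced fractions
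$\frac pq$ with $p+q$ odd. So the quantity is $1/\ell_\infty(x)$. The coding of
\S2 holds for irrational $x$, with $\tau=0$ and digits $\frac1{2j}$,
$j\in{\bf Z}\setminus\{0\}$. Lemmas 1, 2 and 5 hold with the same proofs. Hence
$\ell_\infty\ge2$, with equality when the digits tend to $0$.

Let $2<t\le2+c$, and take the two-sided sequences constructed for this $t$ in
the proof of Theorem 2. Along a subsequence of $k$, each digit converges to
some $\frac1{2j}$ or to $0$. By uniform contraction, the limit sequence has
$m_0=t\ge m_{\pm1}$. In the concatenation of Lemma 5, we replace the zero digits
of the block $a_{-r}\dots a_{r-1}$ by $\frac1{2r}$. This does not change
$\limsup m_n$, and we obtain an irrational $x$ with $\ell_\infty(x)=t$.
\end{proof}

\end{document}
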